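\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title[The geography of irregular surfaces]{The geography of irregular surfaces with $K^2\le 8\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\subjclass[2020]{14J29 (primary), 14D06, 14G35, 14L30}
\keywords{Surfaces of general type, geography, irrational pencils, quotients of products of curves, Shimura curves}

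\begin{abstract}
We determine, up to explicit additive constants, the triples $(\chi,q,K^2)$ which occur for minimal complex surfaces of general type with $K^2\le 8\chi$. The region that they fill is not convex: every minimal surface of general type satisfies $K^2\le 7\chi+q-1$ or $3K^2\ge 8\chi+32q-131$. For surfaces of maximal Albanese dimension with $p_g\le 3q-10$ we give the exact list of invariants.
\end{abstract}

\maketitle

\section{Introduction}

Before surfaces of general type with given invariants can be classified, one has to know which invariants occur. The Hodge numbers of a minimal surface $S$ are equivalent to the three integers $\chi=\chi(\mO_S)$, $q=h^1(\mO_S)$ and $K^2=K_S^2$. Much work has gone into the first case $\chi=1$, where quotients of products of curves are a major source of examples. For instance, Carnovale and Polizzi \cite{CP} listed all free quotients $(C\times F)/G$ with $(\chi,q,K^2)=(1,1,8)$. In this paper we ask the existence question for all values of $\chi$ and $q$ at once.

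If $q$ is ignored, this is the classical geography problem. The pairs $(\chi,K^2)$ satisfy $2\chi-6\le K^2\le 9\chi$, and the constructions of Persson, Sommese, Xiao and Chen (\cite{Pe}, \cite{So}, \cite{X85}, \cite{Ch}) indicate that no part of this sector is forbidden. Much less is known about triples; see the survey \cite{MP12}. Beauville \cite{Be} proved $p_g\ge 2q-4$, with equality only for products. The next line, $p_g=2q-3$, was studied by Mendes Lopes, Pardini and Pirola (\cite{MP10}, \cite{MPP}) and was recently settled for $q\ge 6$ by Du and Ling \cite{DL}. Debarre \cite{De} asked for the smallest $K^2$ when $p_g$ and $q$ are both fixed, and this was answered by Du, Ling and L\"u \cite[Corollary 1.2]{DLL}. Their result implies that every minimal surface of general type satisfies
\begin{equation}\label{lower}
K^2\ge 2\chi+6q-18 .
\end{equation}

It remains to decide which values above the minimum occur. We solve this problem, up to additive constants, for surfaces of non-positive index, that is, for $K^2\le 8\chi$. In contrast with the case of pairs, there is a large forbidden region.

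\begin{teo}
\begin{itemize}
\item[$(a)$] Every minimal surface of general type satisfies
\[
K^2\le 7\chi+q-1\qquad\text{or}\qquad 3K^2\ge 8\chi+32q-131 .
\]
\item[$(b)$] Conversely, let $\chi$, $q$, $K^2$ be integers such that $q\ge 0$ and
\[
2\chi+6q+43\le K^2\le 8\chi-43,
\]
and assume that
\[
K^2\le 7\chi+q-22\qquad\text{or}\qquad 3K^2\ge 8\chi+32q+31 .
\]
Then there is a minimal surface of general type with these invariants.
\end{itemize}
\end{teo}

For example, let $\chi=2100$ and $q=1000$. All values of $K^2$ from $10243$ to $15678$ occur, and so do all values from $16277$ to $16757$. No value from $15700$ to $16222$ occurs.

Define the \emph{limit set} of a class of minimal surfaces of general type as the set of limits $(t,s)$ of the points $(q/\chi,\,K^2/\chi)$ along sequences in the class with $\chi\to\infty$.

\begin{corollary}\label{polygon}
The limit set of the minimal surfaces of general type with $K^2\le 8\chi$ is the closed non-convex pentagon with consecutive vertices
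\[
(0,2),\quad (1,8),\quad \Big(\frac{13}{29},\frac{216}{29}\Big),\quad \Big(\frac12,8\Big),\quad (0,8).
\]
The number of triples $(\chi,q,K^2)$ with $\chi\le N$ and $K^2\le 8\chi$ which occur is $\frac{83}{87}N^3+O(N^2)$, whereas the number allowed by \eqref{lower} is $N^3+O(N^2)$.
\end{corollary}

We also show that every surface of general type with $p_g\le 3q-10$ has a genus $2$ fibration, and that in this range $K^2=8\chi$ characterizes the surfaces isogenous to a product (Theorem \ref{genus-two}). For maximal Albanese dimension we find the exact list of invariants in the same range (Theorem \ref{exact}). The analogue of Corollary \ref{polygon} is then quite different: the limit set is the union of a triangle and of infinitely many segments (Theorem \ref{fan}).

The proof of $(a)$ requires an irrational pencil whenever $p_g$ is at most about $\frac{42}{13}q$, which is well beyond the range $p_g\le 2q-4$ of the Castelnuovo--de Franchis inequality. We write the cup product of $1$-forms in terms of a system of Hermitian matrices, and obtain the pencil by comparing two cubic traces. The slope inequalities for fibrations of genus $2$ and of genus at least $3$ then give the two sides of the gap.

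The surfaces in $(b)$ are quotients $Y/G$, where $Y\lr C$ is a family of curves and $G$ is a finite group acting with isolated fixed points. Above the gap $Y$ is a product $C\times F$, and $F$ is a curve of genus $3$ with a dihedral action of a type occurring in \cite{CP}. Below the gap $Y$ is a family of genus $2$ curves with quaternionic multiplication.

Two things are left open. For $K^2\le 8\chi$ the Main Theorem does not decide the triples lying on finitely many planes parallel to the boundary. For $K^2>8\chi$ we obtain restrictions but no existence theorem (Remark \ref{positive}).

The paper is arranged as follows. Section \ref{basics} recalls what we need about fibrations and computes the invariants of the quotients $Y/G$. Part $(a)$ is proved in Section \ref{gap}. Sections \ref{g3} and \ref{g2} contain the two constructions and the proof of $(b)$. Section \ref{albanese} deals with the range $p_g\le 3q-10$ and with maximal Albanese dimension.

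\bigskip
\noindent\textbf{Notations and conventions.} We work over $\mC$. Surfaces are smooth and projective unless otherwise stated, and $p_g=\chi+q-1$. The topological Euler number is denoted by $e$. A \emph{fibration} $f\colon S\lr B$ is a morphism with connected fibres onto a smooth curve. We always write $b$ for the genus of $B$ and $g$ for the genus of a general fibre; a \emph{genus $g$ fibration} refers to the latter. A surface of general type is \emph{isogenous to a product} if it is the quotient of a product of two curves by a free action of a finite group.

\section{Basics on fibrations and their quotients}\label{basics}

The relative invariants of a fibration $f\colon S\lr B$ are
\[
\chi_f=\chi-(g-1)(b-1),\quad K_f^2=K^2-8(g-1)(b-1),\quad e_f=e(S)-4(g-1)(b-1),
\]
and Noether's formula reads $12\chi_f=K_f^2+e_f$.

\begin{proposition}\label{facts}
Let $f\colon S\lr B$ be a fibration on a minimal surface of general type. Then $g\ge 2$ and the following hold.
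\begin{itemize}
\item[$(i)$] $\chi_f\ge 0$, with equality if and only if $f$ is locally trivial. In that case $K_f^2=0$.
\item[$(ii)$] $b\le q\le b+g$. If $q=b+g$, then $S$ is the product of $B$ and a fibre.
\item[$(iii)$] $K_f^2\ge \frac{4(g-1)}{g}\chi_f$. If $q>b$, then $K_f^2\ge 4\chi_f$.
\item[$(iv)$] If $g=2$, then $K_f^2\le 7\chi_f$.
\end{itemize}
\end{proposition}

For $(i)$ and $(ii)$ see \cite{Be} and \cite[III.18]{BHPV}; $(iii)$ is proved in \cite{X87}; for $(iv)$ see \cite[\S 2]{X85} or \cite{Ma}.

Now let $G$ be a finite group acting faithfully on a curve $C$ of genus at least $2$, and put $B=C/G$. Let $\pi\colon Y\lr C$ be a $G$-equivariant family of stable curves of genus $g$, with smooth general fibre. The surface $Y$ may have singularities of type $A_n$, and we denote by $\chi_\pi$, $K_\pi^2$ the relative invariants of its minimal resolution $Y'$. Assume that over every point of $C$ with nontrivial stabilizer the fibre is smooth, and that the stabilizer acts on it faithfully, as in one of the rows of the table below. In the last row the rotation angles at the two fixed points are required to be opposite.

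\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c||c|c|}
\hline
$g$ & order & fixed points & contribution to $\chi_f$ & contribution to $K_f^2$\\
\hline\hline
$2$ & $2$ & $2$ & $1/2$ & $2$\\ \hline
$2$ & $2$ & $6$ & $1$ & $2$\\ \hline
$3$ & $2$ & $0$ & $1/2$ & $4$\\ \hline
$3$ & $2$ & $4$ & $1$ & $4$\\ \hline
$3$ & $2$ & $8$ & $3/2$ & $4$\\ \hline
$3$ & $3$ & $2$ & $1$ & $5$\\ \hline
\end{tabular}
\end{center}

The following computation is familiar when $Y$ is a product, cf.\ \cite{MiPo}.

\begin{lemma}\label{quotient}
Let $S$ be the minimal resolution of $Y/G$ and $f\colon S\lr B$ the induced fibration. Then $\chi_f-\chi_\pi/|G|$ and $K_f^2-K_\pi^2/|G|$ are the sums, over the branch points of $C\lr B$, of the contributions in the table. If the last row does not occur, $S$ is minimal of general type.
\end{lemma}

\begin{proof}
The group $G$ acts on $Y'$ freely outside a finite set, and $S$ is the minimal resolution of $Y'/G$. An involution with $\phi$ fixed points gives $\phi$ singularities of type $A_1$. The last row gives one point of type $A_2$ and one of type $\frac13(1,1)$. Points of type $A_1$, $A_2$, $\frac13(1,1)$ contribute respectively $0$, $0$, $-\frac13$ to $K_S^2-K_{Y'}^2/|G|$, and $\frac32$, $\frac83$, $\frac53$ to $e(S)-e(Y')/|G|$.

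By the Riemann--Hurwitz formula for $C\lr B$, a branch point of order $m$ contributes in addition $4(g-1)(1-\frac1m)$ to $K_f^2$ and $2(g-1)(1-\frac1m)$ to $e_f$. So the total contribution to $(K_f^2,e_f)$ is $(2g-2,\;g-1+\frac32\phi)$ for an involution and $(5,7)$ for the last row. Noether's formula gives the table.

If the last row does not occur, $Y/G$ has only rational double points. Its canonical class pulls back to $K_Y=K_{Y/C}+\pi^*K_C$, which is nef and big because $K_{Y/C}$ is nef and relatively ample and $g(C)\ge 2$.
\end{proof}

\section{Irrational pencils and the gap}\label{gap}

In Lemma \ref{balance} and Proposition \ref{cubic}, $S$ is any surface with $q\ge 3$. Put $V=H^0(\Omega^1_S)$, and for $\alpha,\beta\in V$ let $[\alpha,\beta]\in H^{1,1}(S)$ be the class of $i\,\alpha\wedge\bar\beta$. Then
\begin{equation}\label{wedge}
[\alpha,\gamma]\cdot[\beta,\delta]=\int_S\alpha\wedge\beta\wedge\overline{\gamma\wedge\delta}.
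\end{equation}
The intersection form on $H^{1,1}(S,\mR)$ has signature $(1,h^{1,1}-1)$. Let $\mathcal H$ be the sheet of the hyperboloid $\omega^2=1$ which meets the K\"ahler cone. For $\alpha\ne0$ the class $[\alpha,\alpha]$ is isotropic and has positive product with K\"ahler classes. Hence every $\omega\in\mathcal H$ defines a positive definite Hermitian form
\[
\langle\alpha,\beta\rangle_\omega=[\alpha,\beta]\cdot\omega
\]
on $V$. For a real class $v\in\omega^\perp$, let $h_v$ be the self-adjoint endomorphism of $V$ given by $\langle h_v\alpha,\beta\rangle_\omega=[\alpha,\beta]\cdot v$.

Hermitian matrices were used to study the cup product by Causin and Pirola \cite{CaPi}. The normalization below is a minimization argument of Kempf--Ness type.

\begin{lemma}\label{balance}
Assume that $S$ has no fibration with $b\ge q/2$. Then there is $\omega\in\mathcal H$ such that $\tr h_v=0$ for all $v\in\omega^\perp$.
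\end{lemma}

\begin{proof}
Fix $\omega_0\in\mathcal H$, and let $\Sigma$ be the compact sphere of classes $v\in\omega_0^\perp$ with $v^2=-1$. Every point of $\mathcal H$ has the form $\omega=\cosh r\,\omega_0+\sinh r\,v$ with $r\ge 0$ and $v\in\Sigma$. In an $\omega_0$-orthonormal basis the form $\langle\,,\rangle_\omega$ has determinant
\[
D(\omega)=\det(\cosh r\,I+\sinh r\,h_v).
\]
The eigenvalues of $h_v$ lie in $[-1,1]$, because $\omega_0\pm v$ belong to the closed positive cone.

Suppose that for some $v\in\Sigma$ the $(-1)$-eigenspace $W$ of $h_v$ has dimension at least $q/2$, hence at least $2$. For $\alpha\in W$ the isotropic classes $[\alpha,\alpha]$ and $\omega_0+v$ are orthogonal, so they are proportional. By \eqref{wedge} we get $\alpha\wedge\beta=0$ for all $\alpha,\beta\in W$. The Castelnuovo--de Franchis theorem then gives a fibration with $b\ge\dim W$, contrary to our assumption.

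Therefore every $h_v$ has at least $m=\lfloor q/2\rfloor+1$ eigenvalues greater than $-1$. By compactness there is $\eta>0$, independent of $v$, such that $m$ eigenvalues are at least $-1+\eta$. For $\lambda\in[-1,1]$ we have
\[
\cosh r+\lambda\sinh r\ge\max\{\exp(-r),\;\tfrac12(1+\lambda)\exp(r)\}.
\]
Thus $D(\omega)\ge(\eta/2)^m\exp((2m-q)r)$, and $D$ attains a minimum on $\mathcal H$. Replacing $\omega_0$ by a minimum point and differentiating at $r=0$, we obtain $\tr h_v=0$.
\end{proof}

\begin{proposition}\label{cubic}
Assume that $S$ has no fibration with $b\ge q/2$. Then $p_g>0$, and the number $x=q^2/p_g-4$ is either negative or satisfies
\begin{equation}\label{quadratic}
(2q+1)x^2+(8q+2)x\le(q-2)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $\omega$ as in Lemma \ref{balance} and a basis $(v_k)$ of $\omega^\perp$ with $v_k\cdot v_l=-\delta_{kl}$. Write $h_k=h_{v_k}$. After an orthogonal change of basis we may assume that $\tr(h_kh_l)=Q_k\delta_{kl}$, with $Q_k\ge0$. Consider the self-adjoint operators
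\[
R=\sum_kh_k\otimes h_k,\qquad H=I-R
\]
on $V\otimes V$. Since $[\alpha,\gamma]=\langle\alpha,\gamma\rangle\,\omega-\sum_k\langle h_k\alpha,\gamma\rangle\,v_k$, formula \eqref{wedge} becomes
\[
\langle H(\alpha\otimes\beta),\gamma\otimes\delta\rangle=\int_S\alpha\wedge\beta\wedge\overline{\gamma\wedge\delta}.
\]
So $H$ is positive semidefinite and has rank at most $p_g$. Moreover $HP=-H$, where $P$ exchanges the two factors of $V\otimes V$. The $h_k$ are traceless, hence $\tr H=q^2$, and in particular $p_g>0$. Define $a$ by $\tr H^2=aq^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS1}
a\ge q^2/p_g,\qquad \tr H^3\ge a^2q^2 .
\end{equation}

The relation $HP=-H$ can be written $RP=P+I-R$. Multiply it on the left by $I\otimes X$, with $X\in\End V$, and take the trace over the second factor. The partial trace of $(A\otimes A')P$ is $AA'$, so we obtain
\begin{equation}\label{fierz}
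\Phi(X):=\sum_kh_kXh_k=X+\tr(X)\,I-\sum_k\tr(h_kX)\,h_k .
\end{equation}
For $X=I$ this says $\sum h_k^2=(q+1)I$. Therefore
\[
\sum_kQ_k=q(q+1),\qquad \sum_kQ_k^2=\tr R^2=(a-1)q^2,
\]
and by Cauchy--Schwarz again
\begin{equation}\label{CS2}
\sum_kQ_k^3\ge\frac{(a-1)^2q^3}{q+1}.
\end{equation}

By \eqref{fierz}, the operator $\Phi$ on $\End V$ has eigenvalue $q+1$ on $I$, eigenvalue $1-Q_k$ on each nonzero $h_k$, and eigenvalue $1$ on the orthogonal complement of these matrices. Hence
\begin{align*}
\tr\Phi^3&=(q+1)^3+q^2-1-3\sum Q_k+3\sum Q_k^2-\sum Q_k^3\\
&=q^3+(3a-2)q^2-\sum Q_k^3,\\
\tr R^3&=\tr(I-H)^3=(3a-2)q^2-\tr H^3 .
\end{align*}
On the other hand, put $\theta_{jkl}=\tr(h_jh_kh_l)$. The trace of the operator $X\mapsto AXA'$ is $\tr A\,\tr A'$, so
\[
\tr\Phi^3=\sum_{j,k,l}|\theta_{jkl}|^2,\qquad \tr R^3=\sum_{j,k,l}\theta_{jkl}^2 .
\]
It follows that $\tr\Phi^3+\tr R^3\ge0$. Using \eqref{CS1} and \eqref{CS2}, and dividing by $q^2$, we get
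\[
a^2+\frac{q}{q+1}(a-1)^2\le q+6a-4 .
\]
This is \eqref{quadratic} with $a-4$ in place of $x$. The claim follows because $x\le a-4$ and the left-hand side of \eqref{quadratic} is increasing for $x\ge0$.
\end{proof}

We do not claim that this bound is optimal. What we need is the following consequence.

\begin{corollary}\label{pencil}
Let $S$ be a minimal surface of general type with $13p_g\le 42q-145$. Then $S$ has a fibration with $b\ge q/2$ and $b\ge3$. For this fibration either $g=2$, or $g\ge3$ and $(g-1)(b-1)\ge 2q-8$.
\end{corollary}

\begin{proof}
Since $p_g\ge q$, we have $q\ge5$. For $q\le10$ the assumption gives the following bounds for $p_g$ and for $x=q^2/p_g-4$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$q$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\ \hline
$p_g\le$ & $5$ & $8$ & $11$ & $14$ & $17$ & $21$\\ \hline
$x\ge$ & $1$ & $1/2$ & $5/11$ & $4/7$ & $13/17$ & $16/21$\\ \hline
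\end{tabular}
\end{center}
For $q\le9$ we find $(8q+2)x>(q-2)^2$. For $q=10$ the left-hand side of \eqref{quadratic} is at least $224/3>64$. For $q=11+y$ with $y\ge0$ we have $x\ge\frac{13q^2}{42q-145}-4$, whence
\[
(42q-145)\big((8q+2)x-(q-2)^2\big)\ge 62y^3+1041y^2+3952y+1773>0 .
\]
In every case $x>0$ and \eqref{quadratic} fails. So there is a fibration with $b\ge q/2$, and then $b\ge3$. If $g\ge3$, Proposition \ref{facts}$(ii)$ yields
\[
(g-1)(b-1)=(g-3)(b-3)+2(b+g)-8\ge2q-8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part $(a)$ of the Main Theorem]
Suppose that $K^2\ge7\chi+q$ and $3K^2\le8\chi+32q-132$. Then $13\chi\le29q-132$, that is, $13p_g\le42q-145$. Let $f$ be the fibration given by Corollary \ref{pencil}. If $g=2$, Proposition \ref{facts}$(ii)$, $(iv)$ give
\[
K^2\le7\chi+b-1\le7\chi+q-1 .
\]
If $g\ge3$, Proposition \ref{facts}$(iii)$ gives $3K_f^2\ge8\chi_f$, so
\[
3K^2\ge8\chi+16(g-1)(b-1)\ge8\chi+32q-128 .
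\]
Both conclusions contradict our assumption.
\end{proof}

\begin{remark}
The constants in $(a)$ are optimal or nearly so. The surface $Y_0$ in the proof of Lemma \ref{six} has $K^2=7\chi+q-1$, and so do its base changes. A product with a factor of genus $3$ has $3K^2=8\chi+32q-128$.
\end{remark}

\section{The genus $3$ case}\label{g3}

Let $F$ be the genus $3$ curve $y^2=x(x^6+1)$, and let $\zeta$ be a primitive cube root of unity. The automorphisms
\[
\iota(x,y)=(x,-y),\qquad\tau(x,y)=(1/x,\;y/x^4),\qquad\rho(x,y)=(\zeta x,\;\zeta^2y)
\]
generate a dihedral group of order $12$. The involutions $\iota\tau$, $\tau$, $\iota$ have $0$, $4$, $8$ fixed points respectively. The element $\rho$ has order $3$ and fixes the two points over $x=0$ and $x=\infty$. There it multiplies the local coordinates $y$ and $y/x^4$ by $\zeta^2$ and $\zeta$.

\begin{proposition}\label{exist3}
Let $\chi$, $q$, $K^2$ be integers such that
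\[
q\ge0,\qquad K^2\le8\chi-43,\qquad 3K^2\ge8\chi+32q+31 .
\]
Then there is a minimal surface of general type with these invariants, having a genus $3$ fibration over a curve of genus $q$.
\end{proposition}

\begin{proof}
Put $k=\chi-2(q-1)$ and $\kappa=K^2-16(q-1)$. The assumptions become $\kappa\le8k-43$ and $3\kappa\ge8k+63$, and they imply $\kappa\ge53$. Write
\[
\kappa=8n+5w,\qquad 2\le w\le9 .
\]
Then either $n\ge2$, or $n=1$ and $w=9$. Moreover $\kappa\le8k-3w-16$ and $3\kappa\ge8k+7w$, which means
\[
n+2\le k-w\le3n .
\]
So there are integers $n_1,n_2\ge0$ and $n_3\ge1$ with
\[
n_1+n_2+n_3=n,\qquad n_1+2n_2+3n_3=k-w .
\]

Take $2n_1$ copies of $\iota\tau$, then $2n_2$ copies of $\tau$, then $2n_3$ copies of $\iota$, and finally $w$ elements $\rho^{\pm1}$ with product $1$; the last choice is possible because $w\ge2$. Let $G$ be the group generated by these elements. By Riemann's existence theorem they are the local monodromies of a connected $G$-cover $C\lr B$, where $B$ has genus $q$ and the handles have trivial monodromy. We have $g(C)\ge2$, since $2q-2+n+\frac23w>0$.

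Let $S$ be the minimal resolution of $(C\times F)/G$, the action being diagonal. Lemma \ref{quotient} gives $\chi_f=k$ and $K_f^2=\kappa$. Since $\iota\in G$, we have $q(S)=g(C/G)+g(F/G)=q$. Thus $S$ has the required invariants, and $K_S^2\ge\kappa-16>0$.

It remains to show that $K_S$ is nef. The rational components of fibres of $f$ are the exceptional $(-2)$- and $(-3)$-curves, and the curves $F/\langle\iota\rangle$, which have self-intersection $-4$. Hence $K_S$ is non-negative on vertical curves. Let $E_1,\dots,E_w$ be the $(-3)$-curves and $F_1,\dots,F_w$ the fibres containing them. Descending the canonical class of $C\times F$, we get
\[
K_S\equiv L+\Big(2q-2+n+\frac w3\Big)F_1+\frac13\sum_{i=1}^w(F_i-E_i),
\]
where $L$ is the nef $\mQ$-divisor coming from $K_F$. The coefficient in parentheses is positive, and each $F_i-E_i$ is effective and vertical. So $K_S$ is non-negative on horizontal curves as well.
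\end{proof}

\section{The genus $2$ case}\label{g2}

To come within a bounded distance of the plane $K^2=7\chi+q-1$ we use a complete family of genus $2$ curves of compact type. We fill the region by base changes, as in \cite{So}, and by quadratic twists.

\subsection{A Shimura curve with six cone points}

For the standard facts in this paragraph see \cite[\S\S 37.9, 43.6]{Vo}. Let $O\subset M_2(\mR)$ be a maximal order in the quaternion algebra of discriminant $6$ over $\mQ$, and let $O^1$ be its group of elements of determinant $1$. The orbifold $\mH/O^1$ is a sphere with four cone points, of orders $2,2,3,3$. Choose $\mu\in O$ with $\mu^2=-6$. Then $\mu O=O\mu$, and all elements of this ideal have trace divisible by $6$. For a suitable sign of $\mu$, the form $\frac16\tr(\mu x\bar y)$ on $O$ is a principal polarization on the abelian surfaces
\[
A_z=\mC^2/\,O\tbinom z1,\qquad z\in\mH .
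\]
This family is not isotrivial, and its very general member is simple.

For $\gamma\in\mathrm{GL}_2^+(\mR)$ write $\gamma\binom z1=J(\gamma,z)\binom{\gamma z}1$. Let $\widetilde\Delta$ be the group of automorphisms of the lattice $O$ of the form
\[
x\longmapsto x\gamma\quad(\gamma\in O^1),\qquad\qquad x\longmapsto\mu^{-1}x\gamma\quad(\gamma\in\mu O^1).
\]
They preserve the polarization. They are induced by isomorphisms $A_{\gamma z}\lr A_z$ whose linear parts are $J(\gamma,z)$ and $J(\gamma,z)\mu^{-1}$ respectively. So $\widetilde\Delta$ acts on the family. Its image $\Delta$ in $\mathrm{Aut}(\mH)$ is $\widetilde\Delta/\{\pm1\}$, and it contains $O^1/\{\pm1\}$ with index $2$. In both cases the linear part has determinant $J(\gamma,z)^2/\det\gamma$, which is the inverse of the derivative of $\gamma$ at $z$. Therefore
\begin{equation}\label{hodge}
\text{the determinant of the Hodge bundle is $\widetilde\Delta$-equivariantly isomorphic to $\Omega^1_{\mH}$.}
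\end{equation}

In genus $2$ the Torelli morphism is an isomorphism from the stack of stable curves of compact type to the stack of principally polarized abelian surfaces. We thus obtain a $\widetilde\Delta$-equivariant family $\mathcal Y\lr\mH$ of such curves, with smooth general fibre, on which $-1$ acts as the hyperelliptic involution.

Let $\pi$ be any generically smooth family of genus $2$ curves of compact type over a complete curve. Let $\delta$ be its number of nodes, a node with local equation $xy=t^m$ being counted $m$ times. Mumford's relation $10\lambda=\delta_0+2\delta_1$ \cite{Mu} and Noether's formula give
\begin{equation}\label{mumford}
\delta=5\chi_\pi,\qquad K_\pi^2=7\chi_\pi .
\end{equation}

\begin{lemma}\label{six}
There is a subgroup $\Delta'\subset\Delta$ of index $6$ with the following properties. The orbifold $\mH/\Delta'$ is $\mP^1$ with six cone points $x_1,\dots,x_6$ of order $2$. If $z\in\mH$ lies over some $x_i$, then the curve $\mathcal Y_z$ is smooth, and both lifts to $\widetilde\Delta$ of the involution of $\Delta'$ fixing $z$ are involutions having two fixed points on $\mathcal Y_z$.
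\end{lemma}

\begin{proof}
The group $\Delta$ induces an involution of the sphere $\mH/O^1$, and this involution has two fixed points. Each of them comes from an elliptic element $\gamma\in\mu O^1$. Its trace is divisible by $6$ and has square less than $24$, so $\gamma^2=-6$. The field $\mQ(\sqrt{-6})$ has no roots of unity other than $\pm1$, hence these two points are not cone points of $\mH/O^1$. It follows that $\mH/\Delta$ is a sphere with cone points $P_1,P_2,P_3,P_4$ of orders $2,2,2,3$. Here $P_1$ and $P_4$ come from $O^1$, while $P_2$ and $P_3$ come from $\mu O^1$.

Choose a torsion-free normal subgroup of finite index in $\widetilde\Delta$. It gives a family $\pi_0\colon Y_0\lr C_0$, where $C_0\lr\mH/\Delta$ is Galois of some degree $N$. By \eqref{hodge} we have $\chi_{\pi_0}=2g(C_0)-2=N/6$, so $\delta=5N/6$ by \eqref{mumford}. The multiplicity of the node is constant along Galois orbits. Therefore
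\[
\frac56=m_0+\frac{m_1+m_2+m_3}2+\frac{m_4}3,
\]
where the integer $m_i\ge0$ is the multiplicity over $P_i$ for $i\ge1$, and the integer $m_0\ge0$ accounts for the free orbits. This forces $m_1+m_2+m_3=1$.

Over $P_1$ an element of order $4$ of $O^1$ acts on the tangent space of $A_z$ as a scalar. An automorphism of a smooth genus $2$ curve which acts as a scalar on $1$-forms is trivial on the canonical image, so it has order at most $2$. Hence $m_1=1$, and the fibres over $P_2$ and $P_3$ are smooth.

At these two points the lifts are the maps $x\mapsto\pm\mu^{-1}x\gamma$, which are involutions because $\gamma^2=\mu^2=-6$. Their linear parts have trace zero. So the quotient of $\mathcal Y_z$ by either lift has genus $1$, and there are two fixed points.

Finally, let $\mP^1\lr\mH/\Delta$ be the $S_3$-cover branched with orders $2,2,3$ at $P_1,P_2,P_4$. Let $\Delta'$ be the corresponding subgroup. Its cone points are the six points over $P_3$.
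\end{proof}

\subsection{Base changes and twists}

\begin{lemma}\label{hurwitz}
Let $b\ge0$, $\ell\ge2$ and $j$ be integers with $\max\{3,\;\ell-2b+2\}\le j\le3\ell$. There is a connected cover $B\lr\mP^1$ of degree $\ell$ and genus $b$ whose ramification indices over $x_1,\dots,x_6$ are at most $2$, and which has exactly $2j$ unramified points over $\{x_1,\dots,x_6\}$.
\end{lemma}

\begin{proof}
We need $\nu=3\ell-j$ ramification points over the $x_i$, and by assumption
\[
0\le\nu\le\min\{3\ell-3,\;2\ell-2+2b\}.
\]
The permutations $s_1=(1\,2)(3\,4)\cdots$ and $s_2=(2\,3)(4\,5)\cdots$ of $\ell$ letters generate a transitive group and involve $\ell-1$ transpositions altogether. Put $c=\min\{b,\lfloor\ell/2\rfloor\}$, and let $s_3$ be a product of $c$ disjoint transpositions. Take the monodromies $s_1,s_1,s_2,s_2,s_3,s_3$ at $x_1,\dots,x_6$, and $(1\,2)$ at $2(b-c)$ further points. The resulting cover has genus $b$, and it has $2\ell-2+2c\ge\nu$ ramification points over the $x_i$.

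We can lower this number by one by removing a transposition from the monodromy at some $x_i$ and placing it at a new, adjacent branch point. This preserves the product of the monodromies, the transitivity and the genus. We repeat until $\nu$ is reached.
\end{proof}

\begin{lemma}\label{twist}
Let $b$, $\ell$, $j$ be as in Lemma \ref{hurwitz} and let $w\ge0$ be an integer. There is a minimal surface of general type with $q=b$, having a genus $2$ fibration $f$ over a curve of genus $b$ such that
\[
\chi_f=\ell+j+w,\qquad K_f^2=7\ell+4j+2w .
\]
\end{lemma}

\begin{proof}
Take $B\lr\mP^1$ as in Lemma \ref{hurwitz}. Make $B$ into an orbifold with cone points of order $2$ at the $2j$ unramified points over the $x_i$ and at $w$ general points. Then $B\lr\mH/\Delta'$ is a non-constant map of orbifolds. In particular the orbifold $B$ is hyperbolic, say $B=\mH/\Gamma$. The group $\Gamma$ has generators
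\[
c_1,\dots,c_{2j},\quad d_1,\dots,d_w,\quad a_1,\dots,a_{2b}
\]
and relations $c_i^2=d_i^2=1$ and $\prod c_i\prod d_i\prod[a_i,a_{i+b}]=1$. Our map lifts to a holomorphic map $\mH\lr\mH$ which is equivariant for a homomorphism $\Gamma\lr\Delta'$. This homomorphism sends each $c_i$ to an involution and each $d_i$ to $1$.

We lift it to $\widetilde\Delta$ as follows. Send each $d_i$ to $-1$, and choose arbitrary lifts for the $c_i$ and the $a_i$. The relations $c_i^2=1$ hold by Lemma \ref{six}. The long relation holds up to sign, and the sign can be corrected by changing the lift of $c_1$.

The pull-back of $\mathcal Y$ is now $\Gamma$-equivariant. Divide it by a torsion-free normal subgroup of finite index in $\Gamma$, with quotient $G$. We obtain a $G$-equivariant family $\pi\colon Y\lr C$ with $g(C)\ge2$ and $C/G=B$. The orbifold canonical class of $\mH/\Delta'$ has degree $1$, so \eqref{hodge} and \eqref{mumford} give $\chi_\pi=\ell|G|$ and $K_\pi^2=7\ell|G|$. There are $2j$ branch points as in the first row of the table in Section \ref{basics}, and $w$ as in the second row. Lemma \ref{quotient} gives the invariants and the minimality.

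If $q>b$, the Jacobians of the smooth fibres would contain a fixed abelian variety of dimension $q-b$. This is impossible, because they vary in moduli and the very general one is simple.
\end{proof}

\begin{proposition}\label{exist2}
Let $\chi$, $q$, $K^2$ be integers such that
\[
q\ge0,\qquad 2\chi+6q+43\le K^2\le7\chi+q-22,\qquad 2K^2\le11\chi+11q-32 .
\]
Then there is a minimal surface of general type with these invariants, having a genus $2$ fibration over a curve of genus $q$.
\end{proposition}

\begin{proof}
Put $u=q-1\ge-1$, $M=K^2-2\chi-6u$ and $M'=7\chi+u-K^2$. Then $M\ge49$, $M'\ge21$ and $M+M'\equiv0\pmod5$. The last assumption gives
\begin{equation}\label{third}
7M'-3(M-10u+34)=55\chi+55u-10K^2-102>0 .
\end{equation}
By Lemma \ref{twist} with $b=q$, it suffices to solve
\[
5\ell+2j=M,\qquad 3j+5w=M'
\]
in integers with $\ell\ge2$, $w\ge0$ and $\max\{3,\;\ell-2u\}\le j\le3\ell$.

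Let $j$ be the least integer such that $j\ge3$, $7j\ge M-10u$ and $2j\equiv M\pmod5$. Then $\ell=(M-2j)/5$ and $w=(M'-3j)/5$ are integers, and $j\ge\ell-2u$. By minimality,
\[
7j\le\max\{49,\;M-10u+34\}\le M+44 .
\]
The first bound, together with $M'\ge21$ and \eqref{third}, gives $3j\le M'$, so $w\ge0$. The second bound and $M\ge49$ give $11j\le3M$, that is, $j\le3\ell$. Finally $11\ell\ge M$, so $\ell\ge2$.
\end{proof}

\begin{proof}[Proof of part $(b)$ of the Main Theorem]
If $3K^2\ge8\chi+32q+31$, apply Proposition \ref{exist3}. Otherwise $3K^2\le8\chi+32q+30$ and $K^2\le7\chi+q-22$. The inequality $2\chi+6q+43\le8\chi-43$ gives $\chi-q\ge15$, hence $4\chi-2q\ge60$. Therefore
\[
6K^2\le29\chi+35q-36\le33\chi+33q-96,
\]
and Proposition \ref{exist2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polygon}]
The triangle $t\ge0$, $2+6t\le s\le8$ has area $3$. The pentagon is obtained from it by removing the region $7+t<s<(8+32t)/3$, whose part inside the triangle has area $4/29$. Fix $\chi$. By \eqref{lower} and the Main Theorem, the pairs $(q,K^2)$ with $K^2\le8\chi$ which occur are the lattice points of the pentagon dilated by $\chi$, except within a bounded distance of its boundary. This gives the limit set. The number of such pairs is $\frac{83}{29}\chi^2+O(\chi)$, and we sum over $\chi\le N$.
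\end{proof}

\section{Large irregularity and maximal Albanese dimension}\label{albanese}

\begin{theorem}\label{genus-two}
Let $S$ be a minimal surface of general type with $p_g\le3q-10$. Then $S$ has a genus $2$ fibration with $b\ge q-2$. Moreover $K^2\le8\chi$, with equality if and only if $S$ is isogenous to a product.
\end{theorem}

\begin{proof}
Since $p_g\ge q$, we have $q\ge5$, so $13p_g\le39q-130\le42q-145$. Let $f$ be the fibration of Corollary \ref{pencil}. As $(g-1)(b-1)\le\chi\le2q-9$, we must have $g=2$. Proposition \ref{facts} gives $b\ge q-2$ and $K^2\le8\chi-\chi_f\le8\chi$. If $K^2=8\chi$, then $f$ is locally trivial, so it becomes a product after a finite \'etale Galois base change. Conversely, every surface isogenous to a product has $K^2=8\chi$.
\end{proof}

The bound on $p_g$ is sharp for the first assertion: the product of a curve of genus $3$ and a curve of genus at least $3$ has $p_g=3q-9$ and contains no curve of genus $2$. For $p_g=2q-3$ and $q\ge7$ we recover the pencil found in \cite{DL}.

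Consider now a genus $2$ fibration $f$ on a minimal surface of general type, with $b\ge2$ and $q=b+1$. The Albanese image is a smooth elliptic fibre bundle $W$ over $B$, with fibre $E$ say. Let $d\ge2$ be the degree of $S\lr W$. Then $f$ is a fibration \emph{of type} $(E,d)$ in the sense of Xiao, and
\begin{equation}\label{slope-d}
K_f^2=\Big(7-\frac6d\Big)\chi_f .
\end{equation}
We recall why this holds, and which values of $\chi_f$ occur.

Suppose $d=2$. The branch curve in $W$ has degree $2$ on the fibres, so it has only simple singularities. The double cover formulae give $K_f^2=4\chi_f$. Every value $\chi_f=n\ge0$ occurs for every $b\ge2$. Indeed, take the double cover of $B\times E$ defined by $\mathcal L\boxtimes\mO_E(p)$, where $\mathcal L$ has degree $n$, branched along $2n$ fibres and two horizontal curves. When $n=0$ we take $\mathcal L$ of order $2$.

Suppose $d\ge3$. Then $f$ is not isotrivial, since a nontrivial group of automorphisms of a genus $2$ curve with irrational quotient has order $2$. Put
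\[
\mu_d=\frac{d^3}{24}\prod_{p\mid d}\Big(1-\frac1{p^2}\Big),
\]
the product being over primes. The modular curve $X(d)$ has genus $1+(1-\frac6d)\mu_d$. Xiao \cite[\S3, Th\'eor\`eme 3.10]{X85} proved that there is a semistable fibration of type $(E,d)$ over $X(d)$, with relative invariants $\mu_d$ and $(7-\frac6d)\mu_d$, such that the non-isotrivial fibrations of type $(E,d)$ are exactly the minimal resolutions of its pull-backs by surjective maps $B\lr X(d)$. If this map has degree $m$, then \eqref{slope-d} holds and
\begin{equation}\label{modular}
\chi_f=m\mu_d,\qquad b-1\ge\Big(1-\frac6d\Big)\chi_f,
\end{equation}
with equality in the second relation if $m=1$. Conversely, if $m\ge2$ and $b\ge2$ make the inequality in \eqref{modular} strict, then $X(d)$ has a connected, simply branched cover of degree $m$ and genus $b$.

\begin{theorem}\label{exact}
Let $p_g$, $q$ be integers with $q\le p_g\le3q-10$, and put $n=p_g-2q+3$. There is a minimal surface of general type and of maximal Albanese dimension with invariants $p_g$, $q$, $K^2$ precisely in the following cases.
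\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$n$ & $K^2$\\ \hline\hline
$n=-1$ & $8(q-3)$\\ \hline
$n\ge0$ & $8(q-2)+4n$\\ \hline
$n=m\mu_d$ with $d\ge3$ and $m\ge2$ & $8(q-2)+(7-\frac6d)\,n$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Let $f$ be the fibration of Theorem \ref{genus-two}. The Albanese dimension is $2$ exactly when $q>b$. If $q=b+2$, then $S$ is a product, and this gives the first row. If $q=b+1$, then $\chi_f=n$ and $b-1=q-2>n$. So for $d\ge3$ the inequality in \eqref{modular} is automatically strict, which excludes $m=1$ and allows every $m\ge2$. The discussion above gives the other two rows, and shows that they all occur.
\end{proof}

For $d\in\{2,3,\dots,\infty\}$ let $I_d$ be the segment
\[
s=7-\frac6d+\Big(1+\frac6d\Big)t,\qquad t_d\le t\le1,
\]
where $t_d=0$ for $d\le6$, $t_d=\frac{d-6}{2d-6}$ for $6<d<\infty$, and $t_\infty=\frac12$. The union of these segments is closed.

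\begin{theorem}\label{fan}
The limit set of the minimal surfaces of general type with maximal Albanese dimension and $K^2\le8\chi$ is the union of the triangle $t\ge0$, $4+8t\le s\le8$ and of the segments $I_d$, for $2\le d\le\infty$.
\end{theorem}

\begin{proof}
Let $(t,s)$ be a limit point. If $t=0$, it lies in the triangle by the Severi inequality $K^2\ge4\chi$ \cite{Pa}. Suppose $t>0$. Then $q\to\infty$ and $p_g/q$ is bounded along the sequence. By Proposition \ref{cubic}, almost all the surfaces have a fibration with $b\ge q/2$. Since $(g-1)(b-1)\le\chi$, the genus $g$ is bounded, and so $b=q-O(1)$. Also $q>b$, because the Albanese dimension is $2$.

If $g\ge3$ infinitely often, Proposition \ref{facts}$(iii)$ gives $K^2\ge4\chi+8(b-1)$, hence $s\ge4+8t$. If $g=2$, then either $S$ is a product or $f$ has type $(E,d)$. By \eqref{slope-d} and \eqref{modular}, the point $((b-1)/\chi,\;K^2/\chi)$ then lies on some $I_d$. This proves one inclusion.

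For the other inclusion, the fibrations of type $(E,d)$ described above show that $I_d$ lies in the limit set for all finite $d$. The limit set is closed, so it also contains $I_\infty$.

Now let $G=\langle\sigma,\sigma'\rangle\cong(\mZ/2\mZ)^2$. Let $F$ be a connected $G$-cover of an elliptic curve, branched at two points with local monodromy $\sigma$. Then $F$ has genus $3$, the involution $\sigma$ has four fixed points and $\sigma'$ has none. Given $b,n_1,n_2\ge1$, let $C\lr B$ be a $G$-cover of a genus $b$ curve, having $2n_1$ branch points with monodromy $\sigma'$ and $2n_2$ with monodromy $\sigma$. By Lemma \ref{quotient}, the minimal resolution of $(C\times F)/G$ is minimal of general type, with
\[
q=b+1,\qquad\chi=2(b-1)+n_1+2n_2,\qquad K^2=16(b-1)+8n_1+8n_2 .
\]
It dominates $B\times(F/G)$, so it has maximal Albanese dimension. The limit set of these surfaces is the triangle with vertices $(\frac12,8)$, $(0,8)$, $(0,4)$.
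\end{proof}

\begin{remark}\label{positive}
The first paragraph of this proof also gives a fibration with $g$ bounded and $b=q-O(1)$ for an arbitrary sequence of minimal surfaces of general type with $t>0$. If $s>8$, then $g\ge3$ by Proposition \ref{facts}$(iv)$, and $e_f\ge0$ gives $s\le12-8t$. So the limit set of all minimal surfaces of general type consists of the pentagon of Corollary \ref{polygon} and of a subset of the region $t\ge0$, $8<s\le\min\{9,\;12-8t\}$. We do not know this subset.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be]{Be} A. Beauville, \emph{L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral}, appendix to \cite{De}.

\bibitem[CP]{CP} G. Carnovale, F. Polizzi, \emph{The classification of surfaces with $p_g=q=1$ isogenous to a product of curves}, Adv. Geom. \textbf{9} (2009), 233--256.

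\bibitem[CaPi]{CaPi} A. Causin, G. P. Pirola, \emph{Hermitian matrices and cohomology of K\"ahler varieties}, Manuscripta Math. \textbf{121} (2006), 157--168.

\bibitem[Ch]{Ch} Z. Chen, \emph{The existence of algebraic surfaces with preassigned Chern numbers}, Math. Z. \textbf{206} (1991), 241--254.

\bibitem[De]{De} O. Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem[DL]{DL} J. Du, S. Ling, \emph{Algebraic surfaces of general type with $p_g=2q-3$}, arXiv:2612.04806.

\bibitem[DLL]{DLL} J. Du, S. Ling, X. L\"u, \emph{The Noether inequality for surfaces with maximal Albanese dimension}, arXiv:2612.46764.

\bibitem[Ma]{Ma} S. Matsusaka, \emph{Some numerical invariants of hyperelliptic fibrations}, J. Math. Kyoto Univ. \textbf{30} (1990), 33--57.

\bibitem[MP10]{MP10} M. Mendes Lopes, R. Pardini, \emph{On surfaces with $p_g=2q-3$}, Adv. Geom. \textbf{10} (2010), 549--555.

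\bibitem[MP12]{MP12} M. Mendes Lopes, R. Pardini, \emph{The geography of irregular surfaces}, in: Current developments in algebraic geometry, MSRI Publ. \textbf{59}, Cambridge Univ. Press, 2012, 349--378.

\bibitem[MPP]{MPP} M. Mendes Lopes, R. Pardini, G. P. Pirola, \emph{On surfaces of general type with $q=5$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 999--1007.

\bibitem[MiPo]{MiPo} E. Mistretta, F. Polizzi, \emph{Standard isotrivial fibrations with $p_g=q=1$, II}, J. Pure Appl. Algebra \textbf{214} (2010), 344--369.

\bibitem[Mu]{Mu} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 271--328.

\bibitem[Pa]{Pa} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

\bibitem[Pe]{Pe} U. Persson, \emph{Chern invariants of surfaces of general type}, Compositio Math. \textbf{43} (1981), 3--58.

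\bibitem[So]{So} A. J. Sommese, \emph{On the density of ratios of Chern numbers of algebraic surfaces}, Math. Ann. \textbf{268} (1984), 207--221.

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Math. \textbf{288}, Springer, 2021.

\bibitem[X85]{X85} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. \textbf{1137}, Springer, 1985.

\bibitem[X87]{X87} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
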